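\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand\definand[1]{\textbf{#1}}
\newcommand\cc[1]{\mathcal{#1}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\rs{\mathbf{t}}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Der{\mathrm{Der}}
\newcommand\refs{\sqsubset}
\newcommand\negL[1]{{#1}^{\bot}}
\newcommand\negR[1]{{}^{\bot}{#1}}
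\newcommand\br[2]{\langle #1,#2\rangle}
\newcommand\nil{\mathsf{nil}}
\newcommand\add{\mathsf{add}}

\title{The Range of Isbell Duality for Type Refinement Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Melliès and Zeilberger showed that in any refinement system (that is, any functor), the positive and negative presheaves of a refinement type are dual to each other.
We extend this duality to every pair of presheaves which is complete and \emph{learnable}, in the sense of a game of queries and guesses, and we prove that there are no other dual pairs when each judgment has finitely many derivations.
That hypothesis cannot be dropped, but for arbitrary refinement systems the same game characterizes the pairs which remain dual in every forcing extension.
We then ask when all dual pairs come from refinement types, and find a sharp threshold among finite systems.
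With at most two derivations per judgment there are finitely many dual pairs, and they can be listed.
With three, dual pairs encode the models without infinite cliques of any universal sentence, and the question becomes $\Pi^1_2$-complete.
This happens already for the classical Isbell duality of a finite category.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is about the duality theorem of \cite{mz-isbell}.
Its setting is the one proposed in \cite{mz-popl}, where a type system is identified with the functor taking each typing derivation to its underlying term.
\begin{definition}
A \definand{refinement system} is any functor $\rs:\cc D\to\cc T$.
The objects of $\cc T$ are called \definand{types}, and we write $P\refs A$ (``$P$ \definand{refines} $A$'') when $\rs(P)=A$.
\end{definition}
\begin{definition}
Given $P\refs A$, $Q\refs B$ and $c:A\to B$, the triple $(P,c,Q)$ is called a \definand{judgment}.
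Its \definand{derivations} are the morphisms $P\to Q$ lying over $c$, and they form a set $\Der(P,c,Q)$.
We call $\rs$ \definand{finitary} if all these sets are finite, and \definand{finite} if $\cc D$ and $\cc T$ have finitely many morphisms.
\end{definition}
\noindent
Three examples are worth keeping in mind.
\begin{itemize}
\item In Hoare Logic, a judgment is a triple $\{P\}c\{Q\}$. On the usual proof-irrelevant reading it has at most one derivation.
\item In propositional linear sequent calculus without exponentials, with proofs taken modulo cut elimination, a judgment may have several derivations, but only finitely many.
\item A category $\cc C$ gives the refinement system $!_{\cc C}:\cc C\to 1$, whose sets of derivations are the hom-sets of $\cc C$.
\end{itemize}

To a refinement $Q\refs B$, Melliès and Zeilberger attach a presheaf $Q^+$ of derivations into $Q$ and a presheaf $Q^-$ of derivations out of $Q$.
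Their main theorem \cite[\S4.3]{mz-isbell} recovers each from the other by dualization:
\begin{equation}\label{eqn:mz}
Q^-\cong\negL{(Q^+)}\qquad\text{and}\qquad Q^+\cong\negR{(Q^-)}.
\end{equation}
The dualization operators are defined on all presheaves, however, and (\ref{eqn:mz}) leaves open which other \emph{dual pairs} there are.
Such a pair can be regarded as a refinement type which the system determines but may not contain, like a strongest postcondition missing from the assertion language.

When $\rs$ is faithful the answer is classical.
The two operators form a Galois connection, and the dual pairs make up the MacNeille completion of \cite{herrlich}, as explained in \cite{garner}.
Dualization is likewise a Galois connection in the real-valued setting of \cite{willerton} and \cite{gjst}.
Once a judgment can have two derivations, double dualization need not be a closure operator, and much less is known.
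For $\rs={!_{\cc C}}$ the dual pairs form the \emph{reflexive completion} of $\cc C$ \cite{isbell}.
The closest work to ours is \cite{avery-leinster}, which sharpens Isbell's description of this completion as the largest category in which $\cc C$ is both dense and codense, determines which limits it always has, and computes examples.
One of these, due to Isbell, is a finite monoid of partial bijections whose reflexive completion is large.

Our starting point is that the Yoneda argument behind (\ref{eqn:mz}) is a very short dialogue.
To identify an unknown natural transformation out of $Q^+$, one asks for its value at the identity derivation and then announces the answer.
Suppose that we allow further questions, and also wrong announcements, which are met with counterexamples.
We require only that the dialogue terminate.
This is the protocol of exact learning from \cite{angluin}, and we will see that it describes the range of the duality:
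\begin{itemize}
\item In any refinement system, every complete and learnable pair is dual. In a finitary system, these are exactly the dual pairs (Theorem~\ref{thm:duality}). Equation (\ref{eqn:mz}) is the instance with one question and one announcement.
\item The second statement fails for general refinement systems (Example~\ref{ex:specker}). What holds without hypotheses is a characterization of the pairs whose duality survives forcing (Proposition~\ref{prop:absolute}).
\end{itemize}
The extension is a large one, even for finite categories.
For every universal first-order sentence we construct a finite category, with at most three morphisms in each hom-set, whose non-representable dual pairs are the models of the sentence having no infinite clique (Theorem~\ref{thm:models}).
It follows that the converse of the Melliès--Zeilberger theorem, which says that every dual pair comes from a refinement, is a $\Pi^1_2$-complete property of finite refinement systems.
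The number three is optimal, since with at most two derivations per judgment the property is decidable (Theorem~\ref{thm:dichotomy}).

Section~\ref{sec:prelim} fixes notation and gives some ways of modifying a duality while keeping track of its dual pairs.
The game and the duality theorem are in Section~\ref{sec:duality}, and finite systems are treated in Section~\ref{sec:finite}.
The reduction to three derivations is carried out in Appendix~\ref{appendix}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic conventions and definitions}

We work in ZFC, take refinement systems and indexing categories to be small, and write composition in diagrammatic order $c;d$.
Given a functor $\phi:\X\to\Set$, we call $u\in\phi(x)$ an \emph{element of sort $x$}, and write $fu$ for its image under a morphism $f$.
The \emph{support} of $\phi$ is the set of sorts at which it is nonempty.

\begin{definition}
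A \definand{matrix} is a functor $M:\X\times\Y\to\Set$.
The objects of $\X$ and $\Y$ are its \definand{row sorts} and \definand{column sorts}, and the sets $M(x,y)$ are its \definand{entries}.
It is \definand{finitary} if its entries are finite, and \definand{finite} if in addition $\X$ and $\Y$ have finitely many morphisms.
The \definand{duals} of $\phi:\X\to\Set$ and $\psi:\Y\to\Set$ are
\[
\negL\phi(y)=\Nat(\phi,M(-,y)),\qquad \negR\psi(x)=\Nat(\psi,M(x,-)).
\]
\end{definition}
\begin{definition}
A \definand{pair} over $M$ consists of functors $\phi:\X\to\Set$ and $\psi:\Y\to\Set$ with a natural pairing $\br--:\phi(x)\times\psi(y)\to M(x,y)$.
It is a \definand{dual pair} if both transposes $\psi\to\negL\phi$ and $\phi\to\negR\psi$ are invertible.
\end{definition}
\noindent
The dual pairs form what is often called the nucleus of $M$ \cite{willerton}.
A dual pair is determined up to isomorphism by either side, and $\psi$ occurs in one just when it is \emph{reflexive}, meaning that the unit $\psi\to\negL{(\negR\psi)}$ is invertible.
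Over a finite matrix, one side of a dual pair is finite if and only if the other is.
Everything is symmetric in rows and columns, and we often state only one of two symmetric assertions.

We recall from \cite{mz-isbell} how a type $B$ of a refinement system determines a matrix.
The category $B^+$ has as objects the pairs $(P,c)$ with $c:\rs(P)\to B$.
Its morphisms $(P_1,c_1)\to(P_2,c_2)$ are the $\alpha:P_1\to P_2$ with $c_1=\rs(\alpha);c_2$.
The category $B^-$ is obtained in the same way from $\rs^\op$, and has objects $(d,R)$ with $d:B\to\rs(R)$.
We put
\[
\X=(B^+)^\op,\qquad \Y=(B^-)^\op,\qquad M((P,c),(d,R))=\Der(P,(c;d),R),
\]
and refer to pairs over this matrix as \definand{pairs over $B$}.
A refinement $Q\refs B$ gives the functors
\[
Q^+(P,c)=\Der(P,c,Q),\qquad Q^-(d,R)=\Der(Q,d,R),
\]
paired by composition.
A pair is \definand{representable} if it is isomorphic to one of these.
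When $\rs={!_{\cc C}}$, the matrix is the hom-functor of $\cc C$, and we speak of \definand{pairs over $\cc C$}.

Finally, we say that two classes of structures \definand{correspond} if there is a bijection between their isomorphism classes which matches the finite members of one with the finite members of the other.
We make no claims about non-invertible morphisms.

\subsection{Changing the sorts}

\begin{lemma}\label{lem:reindex}
Let $N:[\X,\Set]\to[\X',\Set]$ be fully faithful and preserve limits, and define a matrix $M'$ by $M'(-,y)=N(M(-,y))$.
Then $(\phi,\psi)\mapsto(N\phi,\psi)$ is a bijection from isomorphism classes of dual pairs over $M$ to those over $M'$.
\end{lemma}
\begin{proof}
The functor $\negR\psi$ is the $\psi$-weighted limit of the $M(-,y)$, so the $M'$-dual of $\psi$ is $N(\negR\psi)$.
By full faithfulness, the $M'$-dual of the latter is $\negL{(\negR\psi)}$.
The two units agree, since both send an element of $\psi$ to the limit projection which it indexes.
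Hence the same functors $\psi$ are reflexive for $M$ and $M'$.
\end{proof}

\subsection{Imposing axioms}

A family of morphisms $f_i:x_i\to x_0$ of $\X$ \emph{covers} an element of $\phi(x_0)$ if that element lies in the image of some $f_i$.
We say that $\phi$ \emph{satisfies} the family if all elements of $\phi(x_0)$ are covered.
Such a condition can be enforced by means of Cantor's theorem.

\begin{lemma}\label{lem:cover}
From a finite matrix $M$ and a family $(f_i:x_i\to x_0)_i$, one can compute a finite matrix $M'$ extending $M$ whose dual pairs correspond, by restriction, to the dual pairs $(\phi,\psi)$ over $M$ in which $\phi$ satisfies the family.
If $M$ is indexed by posets and its entries have at most three elements, then the same is true of $M'$.
\end{lemma}
\begin{proof}
Let $J(x)$ be the set of functions $j:\X(x,x_0)\to\{0,1,2\}$ which vanish on every morphism factoring through some $f_i$.
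This is a functor, with $(gj)(h)=j(g;h)$.
Natural transformations $\phi\to J$ are in bijection with functions $\lambda:\phi(x_0)\to\{0,1,2\}$ vanishing on the covered elements, where $\lambda$ gives the transformation $u\mapsto(h\mapsto\lambda(hu))$.
Add to $\Y$ a disjoint arrow $y_0\to y_1$, and put $M'(-,y_0)=1$ and $M'(-,y_1)=J$, with the arrow selecting the zero function.
If $\X$ is a poset then $|J(x)|\le3$.

Let $(\phi,\psi')$ be dual over $M'$, and let $\psi$ be the restriction of $\psi'$ to $\Y$.
Then $\psi'(y_0)=1$ and $\psi'(y_1)=\Nat(\phi,J)=\{0\}\sqcup Z$, where $|Z|=3^{|U|}-1$ for $U$ the set of uncovered elements of $\phi(x_0)$.
Duality gives
\[
\psi\cong\negL\phi,\qquad \phi\cong\negR\psi\times J^Z.
\]
Suppose that $U\neq\emptyset$.
Then $Z$ and $\negR\psi(x_0)$ are nonempty, and $\id_{x_0}$ factors through no $f_i$, so that elements of $J(x_0)$ can take any value at $\id_{x_0}$.
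An element $(w,(j_z)_z)$ of $\phi(x_0)$ is uncovered as soon as some $j_z(\id_{x_0})$ is nonzero, because $(f_ij)(\id_{x_0})=j(f_i)=0$.
Hence $|U|\ge 3^{|Z|}-1>|Z|\ge|U|$, a contradiction.
So $U=Z=\emptyset$, and $(\phi,\psi)$ is dual over $M$.
Conversely, if $(\phi,\psi)$ is dual over $M$ and $\phi$ satisfies the family, then extending $\psi$ by singletons gives a dual pair over $M'$.
\end{proof}

A functor $\phi:\X\to\Set$ is a many-sorted algebra, with a unary operation for each morphism of $\X$.
A \definand{coherent axiom} on $\phi$ is a sentence $\forall\bar u\,(\chi\to\bigvee_i\exists\bar u_i\,\chi_i)$, where the disjunction is finite and $\chi$ and the $\chi_i$ are finite conjunctions of equations.

\begin{proposition}\label{prop:axioms}
From a finite matrix $M$ and finitely many coherent axioms, each on $\phi$ or on $\psi$, one can compute a finite matrix whose dual pairs correspond to the dual pairs $(\phi,\psi)$ over $M$ satisfying the axioms.
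\end{proposition}
\begin{proof}
Consider an axiom on $\phi$.
Let $G:\X\to\Set$ be presented by generators $\bar u$ and relations $\chi$, and let $G_i$ be presented by $\bar u,\bar u_i$ and $\chi\wedge\chi_i$.
These functors are finite, and the axiom says that every map $G\to\phi$ factors through one of the evident maps $G\to G_i$.

Let $\X'$ be the opposite of the full subcategory of $[\X,\Set]$ containing the representables and the $G$ and $G_i$ of all the axioms on $\phi$.
Right Kan extension along the fully faithful functor $\X\to\X'$ is given by $N\phi=\Nat(-,\phi)$.
It is fully faithful and preserves limits, and each axiom says that $N\phi$ satisfies a family of morphisms of $\X'$.
Apply Lemma~\ref{lem:reindex}, do the same for columns, and then apply Lemma~\ref{lem:cover} once for each axiom.
\end{proof}

\section{Duality and learning}
\label{sec:duality}

\subsection{The learning game}

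Fix a pair $(\phi,\psi)$ over a matrix $M$, a column sort $y$, and a set $F$ of row sorts.
In the following game, Teacher claims to hold a natural transformation $\phi\to M(-,y)$.
Learner tries either to match it on the sorts in $F$ by an element of $\psi(y)$, or to catch Teacher in a contradiction.

\begin{definition}
A position in the \definand{game} $\cc G(y,F)$ is a finite set of \emph{assertions} $(u,m)$, where $u\in\phi(x)$ and $m\in M(x,y)$ for some $x$.
Play starts from the empty position.
In each round Learner makes one of two moves.
\begin{itemize}
\item She \definand{queries} an element $u$ of $\phi$, of any sort. Teacher must add an assertion $(u,m)$.
\item She \definand{guesses} an element $v\in\psi(y)$. Teacher must add an assertion $(u,m)$ such that the sort of $u$ is in $F$ and $m\ne\br uv$.
\end{itemize}
A position is \definand{inconsistent} if it contains assertions $(u,m)$ and $(fu,m')$ with $m'\neq fm$, for some morphism $f$ of $\X$ (possibly an identity).
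Learner wins a play if and only if it reaches an inconsistent position or a move to which Teacher has no reply.
\end{definition}
\noindent
Learner thus has to win in finitely many rounds, but with no bound fixed in advance.
For $v,v'\in\psi(y)$, write $v\sim_F v'$ if $\br uv=\br u{v'}$ for all $u$ of sort in $F$.

\begin{definition}
The pair $(\phi,\psi)$ is \definand{learnable} if Learner has a winning strategy in $\cc G(y,F)$ for every $y$ and every finite $F$.
It is \definand{complete} if for every $y$ the canonical map
\[
\psi(y)\longrightarrow\varprojlim_{F\text{ finite}}\psi(y)/{\sim_F}
\]
is bijective.
In both cases, the condition is also required with rows and columns exchanged.
\end{definition}
\noindent
Injectivity of these maps says that the pair is \definand{separated}: distinct elements of the same sort are distinguished by the pairing.
When there are finitely many sorts, completeness is the same as separation.

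\begin{proposition}\label{prop:yoneda}
In any refinement system, the pair $(Q^+,Q^-)$ is complete and learnable for every $Q\refs B$.
\end{proposition}
\begin{proof}
Let $y=(d,R)$.
Learner queries $\id_Q\in Q^+(Q,\id_B)$.
The answer is some $m\in\Der(Q,d,R)=Q^-(y)$, and she guesses $m$.
Suppose that Teacher replies $(u,m')$ with $u\in Q^+(P,c)$ and $m'\ne u;m$.
Viewed as a morphism $(P,c)\to(Q,\id_B)$ of $B^+$, the derivation $u$ carries $\id_Q$ to $u$ and $m$ to $u;m$, so the position is inconsistent.
Moreover $\sim_F$ is equality as soon as $(Q,\id_B)\in F$, which gives completeness.
The other side is symmetric.
\end{proof}

\subsection{The duality theorem}

Let $(\phi,\psi)$ be a dual pair over a finitary matrix.
Then $\psi(y)\cong\Nat(\phi,M(-,y))$ is the subset of
\[
\Omega_y=\prod_{x}\ \prod_{u\in\phi(x)}M(x,y)
\]
defined by the naturality equations.
Give the entries of $M$ the discrete topology and $\Omega_y$ the product topology.
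Each equation involves at most two coordinates, so $\psi(y)$ is closed, and hence compact Hausdorff.
Symmetrically, so is each $\phi(x)$.
Having compactness on both sides is very restrictive, because of the following theorem of \cite{namioka}:
\emph{if $Z$ and $L$ are compact Hausdorff and $h:Z\times L\to\mathbb R$ is separately continuous, then for a dense set of points $z\in Z$, the function $h$ is jointly continuous at every point of $\{z\}\times L$.}

\begin{lemma}\label{lem:scattered}
Let $F$ be a finite set of row sorts, and let $K$ be the image of $\psi(y)$ under the projection of $\Omega_y$ to the coordinates of sort in $F$.
Then $K$ is compact Hausdorff, and every nonempty closed subspace $Z\subseteq K$ has an isolated point.
\end{lemma}
\begin{proof}
The first assertion is clear.
For the second, let $L$ be the compact space $\coprod_{x\in F}\phi(x)$, and let $h(z,u)=z(u)$.
This takes values in a finite set, which we embed in $\mathbb R$.
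For fixed $u$ it is a coordinate function of $z$.
For fixed $z$, the image of $v\in\psi(y)$ say, it is the coordinate function $\br-v$ on each $\phi(x)$.
So $h$ is separately continuous.

Choose $z$ as in Namioka's theorem.
Each point $(z,u)$ has a rectangular neighbourhood on which $h$ is constant, and finitely many of these cover $\{z\}\times L$.
Hence $h(z',-)=h(z,-)$ for all $z'$ in some neighbourhood of $z$.
But this equation says that $z'=z$.
\end{proof}

\begin{theorem}\label{thm:duality}
Let $(\phi,\psi)$ be a pair over a type $B$ of a refinement system $\rs$.
\begin{enumerate}
\item If the pair is complete and learnable, then it is dual: $\psi\cong\negL\phi$ and $\phi\cong\negR\psi$.
\item If $\rs$ is finitary, then conversely every dual pair is complete and learnable.
\end{enumerate}
The same statements hold for pairs over an arbitrary, respectively finitary, matrix.
\end{theorem}
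\begin{proof}
By symmetry, it is enough to treat one side.

(1) Let $\theta:\phi\to M(-,y)$ be natural and let $F$ be finite.
Against a winning strategy in $\cc G(y,F)$, let Teacher reply with assertions of the form $(u,\theta(u))$ for as long as he can.
These are never inconsistent, and they answer every query.
Since play cannot go on forever, Learner eventually makes a guess $v_F$ to which there is no such reply.
Thus $\theta$ agrees with $\br-{v_F}$ on the sorts in $F$.
The classes of the $v_F$ therefore form an element of $\varprojlim\psi(y)/{\sim_F}$.
By completeness there is a unique $v$ with $v\sim_F v_F$ for all $F$, that is, a unique $v$ with $\theta=\br-v$.

(2) Let the pair be dual.
An element of $\varprojlim\psi(y)/{\sim_F}$ determines a family of functions $\phi(x)\to M(x,y)$.
This family is natural, since on any two sorts it agrees with some $\br-v$.
Hence it comes from a unique element of $\psi(y)$, which proves completeness.

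For learnability, fix $y$ and a finite $F$, and take $K$ as in Lemma~\ref{lem:scattered}.
We use Cantor--Bendixson rank to measure Learner's progress, a device familiar in inductive inference \cite{luo-schulte}.
Let $K^{(\gamma)}$ be the closed subspaces obtained from $K$ by repeatedly deleting isolated points, taking intersections at limit ordinals.
By the lemma they are eventually empty.
By compactness, for each nonempty closed $Z\subseteq K$ there is a largest $\gamma$ with $Z\cap K^{(\gamma)}\neq\emptyset$.
This intersection is compact and discrete, so it has a finite number $n$ of points, which we call the \emph{top points} of $Z$.
We call $(\gamma,n)$ the \emph{weight} of $Z$, and order weights lexicographically.

For a position $s$, let $Z(s)\subseteq K$ be the image of the set of $v\in\psi(y)$ such that $\br uv=m$ for all $(u,m)\in s$.
This is closed.
While $Z(s)$ is nonempty, Learner guesses an element whose image is a top point of $Z(s)$.
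Teacher's reply concerns a coordinate of sort in $F$, so it excludes that point.
The new set is therefore empty or of smaller weight.
Unless she has already won, Learner thus reaches $Z(s)=\emptyset$ in finitely many rounds.

If $\Omega_y$ is empty, there is some $u\in\phi(x)$ with $M(x,y)=\emptyset$, and she wins by querying $u$.
Otherwise, by compactness of $\Omega_y$, there are finitely many naturality equations which have no common solution with the assertions of $s$.
Learner queries the finitely many elements which occur in these equations.
If the resulting position were consistent, it would be a partial function, and any extension of it to a point of $\Omega_y$ would be such a solution.
So it is inconsistent.
\end{proof}
\noindent
By Proposition~\ref{prop:yoneda}, part (1) contains the theorem (\ref{eqn:mz}) of Melliès and Zeilberger.
Part (2) replaces a quantifier over all natural transformations by a strategy which handles finitely many elements at a time.
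One consequence is a Löwenheim--Skolem property.

\begin{corollary}\label{cor:countable}
Over a finite matrix, every infinite dual pair contains a countably infinite dual pair.
\end{corollary}
\begin{proof}
On both sides, fix winning strategies for the games in which $F$ consists of all sorts.
For any two distinct elements of the same sort, fix an element on the other side which distinguishes them.
Start with a countably infinite set of elements, and close it under the functorial actions, these distinguishing elements, and the moves which the strategies make after finite plays using only elements of the set.
The result is a countable separated pair, on which the restricted strategies still win.
Shrinking $F$ only removes options from Teacher, so Theorem~\ref{thm:duality}(1) applies.
\end{proof}

\begin{example}
In Hoare Logic, or any faithful refinement system, Learner needs a single move on a dual pair.
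If $\psi(y)$ is inhabited, she guesses its element.
If not, there is some $u\in\phi(x)$ with $M(x,y)=\emptyset$, and she queries it.
Since dualization is here a Galois connection, every dual is reflexive.
This applies in particular to $(d,R)\mapsto\Der(P,(c;d),R)$, the dual of the presheaf represented by $(P,c)$.
It describes the strongest postcondition of $P$ under $c$, whether or not that exists in the system.
\end{example}

\begin{example}
Two derivations suffice to destroy this property.
Let $\cc T$ be the poset $A\to B\to C$, and let $\cc D$ consist of two parallel morphisms from $P\refs A$ to $R\refs C$.
The matrix of $B$ has a single entry, with two elements, and the dual of a set $X$ is $2^X$.
So there is no dual pair over $B$ at all.
\end{example}

\subsection{Arbitrary refinement systems}

It is natural to ask whether Theorem~\ref{thm:duality}(2) holds without the finitary hypothesis.
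It does not, even for countable categories with two objects.

\begin{example}\label{ex:specker}
Let $\cc C$ be the full subcategory of abelian groups on $\mathbb Z$ and $\mathbb Z^2$, and for an abelian group $G$ let $\phi_G=\Hom(-,G)$.
Natural transformations $\phi_G\to\phi_H$ are just homomorphisms $G\to H$.
Hence $\negL{\phi_G}$ sends $\mathbb Z^n$ to $(G^*)^n$, where $G^*=\Hom(G,\mathbb Z)$, and the double dual of $\phi_G$ is $\phi_{G^{**}}$.
If $G$ is free of countably infinite rank, then $G\to G^{**}$ is invertible by \cite{specker}.
We obtain a dual pair with $\phi$ countable and $\psi(\mathbb Z)=\mathbb Z^{\mathbb N}$.

Let $F$ contain both sorts.
A strategy in $\cc G(\mathbb Z,F)$ generates only countably many finite plays, and so makes only countably many guesses.
But by the proof of Theorem~\ref{thm:duality}(1), a winning strategy guesses each element of $\mathbb Z^{\mathbb N}$ in some play.
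So the pair is not learnable.
\end{example}

This pair ceases to be dual if a new sequence of integers is added to the universe while the sets $\phi(x)$ and $\psi(y)$ are kept fixed.
That turns out to be the only obstruction.

\begin{proposition}\label{prop:absolute}
For a pair over any type of any refinement system, the following are equivalent:
\begin{enumerate}
\item the pair is separated, and on both sides Learner wins the games in which $F$ consists of all sorts;
\item the pair is dual in every forcing extension of the universe.
\end{enumerate}
\end{proposition}
\begin{proof}
Define sets of positions $W_\gamma$ by transfinite induction.
A position is in $W_\gamma$ if it is inconsistent, or if Learner has a move all of whose replies lead into $\bigcup_{\delta<\gamma}W_\delta$.
Learner has a winning strategy just when the empty position lies in some $W_\gamma$.
Positions are finite, so by induction the $W_\gamma$ are unchanged in a forcing extension.
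Hence (1) holds in such an extension if and only if it holds in the ground model.
The proof of Theorem~\ref{thm:duality}(1), with $F$ consisting of all sorts, shows that (1) implies duality.
So (1) implies (2).

Assuming (2), pass to an extension in which $\phi$ and $\psi$ have countably many elements.
The pair is dual there, and in particular separated.
Let Learner run through all queries and all guesses, with repetitions if necessary.
(She has at least one move, since $\psi(y)$ is a singleton if $\phi$ is empty.)
An infinite consistent play would define a natural transformation different from every $\br-v$, contradicting duality.
Thus (1) holds in the extension, and hence in the ground model.
\end{proof}

\section{Finite refinement systems}
\label{sec:finite}

We now measure the distance between representable pairs and dual pairs in the finite case.
After settling the case of two derivations, we represent first-order structures as dual pairs over a finite matrix, and then turn the matrix into a category with at most three morphisms in each hom-set.

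\subsection{Two derivations per judgment}

\begin{proposition}\label{prop:two}
Let $M$ be a finite matrix with at most $n$ sorts on each side, whose entries have at most two elements.
In any dual pair over $M$, the number of elements of each sort is at most $2^k$, for some integer $k$ satisfying $2^k\le(2k+2)^n$.
Consequently there are finitely many dual pairs up to isomorphism, and they can be computed from $M$.
\end{proposition}
\begin{proof}
Identify the entries with subsets of $\{0,1\}$.
A map between nonempty entries is constant or a bijection of $\{0,1\}$.
So the natural transformations $\theta:\phi\to M(-,y)$, if there are any, are the Boolean solutions of a system of equations of the forms
\[
\theta(u)=\text{constant},\qquad\theta(u)=\theta(u'),\qquad\theta(u)=1-\theta(u').
\]
Thus $\psi(y)$ is either empty (put $k_y=0$), or a cube $\{0,1\}^{k_y}$ on which each function $\br u-$ is a constant, a coordinate or a negated coordinate.
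Here $k_y$ is a cardinal.
There are at most $2k_y+2$ such functions, so separation gives $|\phi(x)|\le\prod_y(2k_y+2)$.

Define $k_x$ symmetrically, and let $k$ be the largest of all the $k_x$ and $k_y$.
Then $2^k\le(2k+2)^n$.
This excludes infinite $k$ and bounds finite $k$ computably in terms of $n$.
The pairs within the bound can be enumerated and tested.
\end{proof}

\subsection{Representing models as dual pairs}

Fix a finite first-order signature containing a binary relation symbol $E$.
Relation symbols have positive arity, constants are function symbols of arity zero, and structures may be empty.
\begin{definition}
A \definand{clique} of a structure $S$ is a subset $C$ with $C\times C\subseteq E$.
The structure is \definand{clique-finite} if all its cliques are finite.
\end{definition}
\noindent
As in Isbell's example of partial bijections \cite[Example 8.7]{avery-leinster}, we will pair a set with itself by testing for equality.
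Further sorts then record its relations, its functions and its cliques.

\begin{proposition}\label{prop:models}
From a universal sentence $\sigma$, one can compute a finite matrix whose dual pairs correspond to the clique-finite models of $\sigma$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:axioms}, it suffices to give a finite matrix together with coherent axioms.

\medskip\noindent\emph{The matrix.}
There are two \emph{basic} row sorts, $p$ (points) and $q$ (cliques), and one basic column sort $p$.
Every other sort has a list of coordinates, each labelled by a basic sort.
The only non-identity morphisms are the \emph{projections}, one from such a sort to the label of each of its coordinates.
A basic sort counts as having one coordinate, labelled by itself.
On both sides we take the following sorts, with all coordinates labelled $p$:
\begin{itemize}
\item a sort $\#$ with two coordinates;
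\item sorts $R^0$ and $R^1$ with $n$ coordinates, for each $n$-ary relation symbol $R$;
\item a sort $f$ with $n+1$ coordinates, for each $n$-ary function symbol $f$.
\end{itemize}
There are two more row sorts: $\nil$, with one coordinate labelled $q$, and $\add$, with coordinates labelled $q,q,p$.

Let $M(x,y)$ be the set of Boolean arrays, with rows indexed by the coordinates of $x$ and columns by those of $y$, which satisfy these conditions:
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item If $x=\#$, no column is $(1,1)$. If $y=\#$, no row labelled $p$ is $(1,1)$.
\item If $y=E^0$, no row labelled $q$ is $(1,1)$.
\item If $x=\nil$, the array is zero. If $x=\add$, the first row is the disjunction of the other two.
\item If $(x,y)$ is $(R^0,R^1)$ or $(R^1,R^0)$, some diagonal value is $0$.
\item If $x=y=f$ and the first $n$ diagonal values are $1$, then so is the last.
\end{enumerate}
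Projections act by selecting a row or a column, which preserves the conditions.

\medskip\noindent\emph{Its dual pairs.}
In a pair over $M$, call basic elements $u,v$ \emph{incident} if $\br uv=1$.
A natural transformation $\psi\to M(x,-)$ is determined by its component at $p$.
It therefore amounts to a tuple of subsets of $\psi(p)$ which is \emph{admissible}, meaning that its array of incidences with the projections of any element of any $\psi(y)$ belongs to $M(x,y)$.
The same holds for transformations $\phi\to M(-,y)$, with subsets of $\phi(p)\sqcup\phi(q)$.
Hence a pair is dual just when, on each side,
\begin{itemize}
\item incidence identifies the elements of each basic sort with the admissible subsets, and
\item the projections identify the elements of each other sort with the admissible tuples of basic elements.
\end{itemize}

\medskip\noindent\emph{The axioms.}
Write $x(\bar u)$ for the formula saying that $\bar u$ is the tuple of projections of some element of sort $x$.
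On both sides we impose the universal closures of the following, with variables of sort $p$:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $u=u'\vee\#(u,u')$, \ and \ $\#(u,u)\wedge\#(u',u')\to u=u'$;
\item $R^0(\bar u)\vee R^1(\bar u)$, for each $R$;
\item $\exists u'\,f(\bar u,u')$, for each $f$.
\end{enumerate}
By naming subterms with new variables, rewrite $\sigma$ as a conjunction of sentences $\forall u_1\dots u_l\,\neg(L_1\wedge\dots\wedge L_r)$, where each $L_i$ has one of the forms
\[
R(\bar u),\qquad\neg R(\bar u),\qquad f(\bar u)=u',\qquad u=u',\qquad u\neq u'.
\]
Let $L_i'$ be respectively $R^1(\bar u)$, $R^0(\bar u)$, $f(\bar u,u')$, $u=u'$ or $\#(u,u')$.
For each conjunct we impose on $\phi$:
\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=4]
\item $L_1'\wedge\dots\wedge L_r'\to\#(u_1,u_1)\vee\dots\vee\#(u_l,u_l)$.
\end{enumerate}
All of these are coherent axioms, once existential quantifiers in the hypotheses are moved outside.

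\medskip\noindent\emph{From models to pairs.}
The \emph{standard pair} of a structure $S$ has $\phi(p)=\psi(p)=S\sqcup\{0\}$, and $\phi(q)$ the set of cliques.
An element $v\in\psi(p)$ is incident with a point $u$ when $u=v\ne0$, and with a clique $C$ when $v\in C$.
Call a tuple \emph{proper} if it does not contain $0$.
The remaining sorts, on each side where they exist, consist of these tuples:
\begin{itemize}
\item $\#$: the $(u,u')$ with $u\ne u'$ or $u=u'=0$;
\item $R^1$ (respectively $R^0$): the improper tuples, and the proper tuples inside (respectively outside) $R$;
\item $f$: the $(\bar u,u')$ such that $\bar u$ is improper, or $\bar u$ is proper and $u'=f(\bar u)$;
\item $\nil$: the empty clique;
\item $\add$: the $(C,C',u)$ with $C=C'\cup(\{u\}\cap S)$.
\end{itemize}
The arrays of incidences satisfy (M1)--(M5), so this is a pair.
It satisfies (A1)--(A3), and it satisfies (A4) just when $S\models\sigma$.

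Suppose that $S$ is clique-finite.
To prove duality, we check that nothing admissible has been left out.
By (M1), a subset admissible for the row sort $p$ is empty or a singleton of $S$.
By (M2), a subset admissible for $q$ omits $0$ and is a clique.
A subset admissible for the column sort $p$ meets $\phi(p)$ in the empty set or a singleton of $S$, by (M1).
Whether it contains a clique $C$ is then determined by (M3) and induction on the size of $C$, so it is the subset given by an element of $S\sqcup\{0\}$.
A tuple omitted from $\#$, $\nil$ or $\add$ violates (M1) or (M3) against some basic element.
A tuple omitted from $R^\epsilon$ violates (M4) against the same tuple in $R^{1-\epsilon}$.
A tuple $(\bar u,u')$ omitted from $f$ violates (M5) against $(\bar u,f(\bar u))$.

\medskip\noindent\emph{From pairs to models.}
Let $(\phi,\psi)$ be a dual pair satisfying the axioms.
The empty subset is admissible for $p$ on both sides, and we call the resulting elements $0$.
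On either side, $\#(u,u')$ holds just when no element of sort $p$ is incident with both $u$ and $u'$.
By (A1), incidence is therefore a bijection between $\phi(p)\setminus\{0\}$ and $\psi(p)\setminus\{0\}$.
Identify these sets and call them $S$.

By (A2), a proper tuple lies in some $\phi(R^\epsilon)$ and some $\psi(R^\delta)$, and (M4) forces $\epsilon=\delta$ for every such choice.
So it has a unique truth value, the same on both sides, and this defines $R$ on $S$.
Likewise, for proper $\bar u$, (A3) gives $(\bar u,u')\in\phi(f)$ and $(\bar u,v')\in\psi(f)$, and (M5) forces $u'=v'\ne0$ for every such choice.
This defines $f$ on $S$.
Improper tuples are admissible for $R^0$ and $R^1$, and tuples with improper argument are admissible for $f$.
It now follows from (M2) that $\phi(q)$ is the set of cliques, and from (M3) that $\nil$ and $\add$ are as above.
So the pair is the standard pair of $S$, and $S\models\sigma$ by (A4).

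Finally, consider the set of infinite cliques as a subset of $\phi(p)\sqcup\phi(q)$.
It is admissible for the column sort $p$, because the empty clique is finite and adding a point does not affect finiteness.
The corresponding element of $\psi(p)$ is incident with nothing in $\phi(p)$, so it is $0$ by (A1).
Hence there is no infinite clique.

Isomorphisms of standard pairs amount to isomorphisms of structures, and a standard pair is finite just when the structure is.
\end{proof}

\subsection{From matrices to categories}

The entries of the matrix just constructed may be large, but they can always be reduced.

\begin{proposition}\label{prop:three}
From any finite matrix, one can compute a finite matrix which is indexed by posets, whose entries have at most three elements, and whose dual pairs correspond to those of the original.
\end{proposition}
\begin{proof}
See Appendix~\ref{appendix}.
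\end{proof}

To obtain a category, we will use the entries as morphisms from row sorts to column sorts.
This alone could create unwanted dual pairs, which we eliminate by another cardinality argument.

\begin{proposition}\label{prop:category}
From any finite matrix $M$, one can compute a finite category with at most three morphisms in each hom-set, whose non-representable dual pairs correspond to the dual pairs over $M$.
\end{proposition}
\begin{proof}
We may assume that $M$ is as in Proposition~\ref{prop:three}.
Add two isolated sorts on each side, making all new entries singletons.
This merely extends each dual pair by singletons.
We may therefore also assume that in each dual pair, neither support has a lower bound in its poset.

For each upward closed $U\subseteq\Y$ which has a lower bound in $\Y$, and each $y\in U$, add an isolated \emph{auxiliary} row sort $e_{U,y}$.
For $z\in\Y$ put
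\[
M(e_{U,y},z)=
\begin{cases}
\{0,1,2\}&\text{if $z\in U$ and $z\le y$,}\\
1&\text{if $z\in U$ and $z\not\le y$,}\\
\emptyset&\text{if $z\notin U$,}
\end{cases}
\]
with identities as the maps between three-element sets.
Add auxiliary column sorts symmetrically, and let the entry between two auxiliary sorts be empty.
Write $\bar\X$ and $\bar\Y$ for the enlarged posets.
Let $\cc C$ be the category containing $\bar\X^\op$ and $\bar\Y$ as disjoint full subcategories, with no other objects, and with $\cc C(x,y)=M(x,y)$ and $\cc C(y,x)=\emptyset$.

Let $(\Phi,\Psi)$ be a dual pair over $\cc C$ with both supports nonempty, and let $U$ be the support of $\Psi$.
We first show that the pair is representable in two cases.

\begin{description}
\item[($U$ is a subset of $\Y$ with a lower bound in $\Y$.)]
Take $y\in U$, and put $e=e_{U,y}$ and $k=|\Psi(y)|\geq1$.
Then $\Phi(e)\cong\Nat(\Psi,\cc C(e,-))$ is the set of functions $\Psi(y)\to\{0,1,2\}$.
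Call an element of $\Phi(e)$ \emph{free} if it is not in the image of $\Phi(z)\to\Phi(e)$ for any non-identity morphism $e\to z$, and let $\ell$ be the number of free elements.
An element which is not free factors through $\cc C(z,-)$ for some $z\in U$.
In that case $z$ is the least element of $U$, and the element is a constant function.

No non-identity morphism ends at $e$.
So a natural transformation $\Phi\to\cc C(-,y)$ can be changed arbitrarily on the free elements, and duality gives $k\ge3^\ell$.
If $k\ge2$, there are at least $k$ nonconstant functions, and we get $k\ge3^k$, which is impossible.
Hence $k=1$ and $\ell=0$.
As $\Phi(e)$ is nonempty, $U$ has a least element $z$.
As $y$ was arbitrary, $\Psi\cong\cc C(z,-)$.

\item[($U=\{e\}$ for an auxiliary column sort $e$.)]
Put $k=|\Psi(e)|$, so that $\Phi\cong\cc C(-,e)^k$.
Every function $\{0,1,2\}^k\to\{0,1,2\}$ which sends each constant tuple to its value defines a different natural transformation $\Phi\to\cc C(-,e)$.
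If $k\ge2$, this again gives $k\ge3^k$.
Hence $\Psi\cong\cc C(e,-)$.
\end{description}

Now suppose that the pair is not representable.
If $\Phi(c)\ne\emptyset$, then $U$ is contained in the support of $\cc C(c,-)$.
For $c\in\bar\Y$ this would put us in one of the two cases.
So $\Phi$ vanishes on $\bar\Y$, and symmetrically $\Psi$ vanishes on $\bar\X$.
For $c$ an auxiliary row sort, it would then put us in the first case.
So $\Phi$ is supported in $\X$ and symmetrically $\Psi$ in $\Y$, where they form a dual pair over $M$.

Conversely, extend a dual pair $(\phi,\psi)$ over $M$ by empty sets.
For an object $c\notin\X$, the support of $\cc C(c,-)$ cannot contain that of $\psi$, since the latter has no lower bound.
So the dual of the extension of $\psi$ is empty at $c$, and it is $\phi(c)$ at $c\in\X$.
By symmetry the extended pair is dual.
It is not representable, because its supports are disjoint.

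To deal with empty supports, adjoin to $\cc C$ a new initial object $\mathbf 0$ and a new terminal object $\mathbf 1$, with no morphisms other than those this requires.
In a dual pair over the resulting category, $\Phi(\mathbf 0)$ and $\Psi(\mathbf 1)$ are singletons.
If $\Psi$ vanishes on $\cc C$, the pair is represented by $\mathbf 1$.
If $\Phi$ does, it is represented by $\mathbf 0$.
Otherwise $\Phi(\mathbf 1)=\Psi(\mathbf 0)=\emptyset$, and restriction identifies such pairs with the dual pairs over $\cc C$ having nonempty supports.
So this category has the required property.
\end{proof}

\subsection{The converse of the duality theorem}

\begin{theorem}\label{thm:models}
From a universal sentence $\sigma$, one can compute a finite category $\cc C_\sigma$ with at most three morphisms in each hom-set, whose non-representable dual pairs correspond to the clique-finite models of $\sigma$.
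\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:models} and~\ref{prop:category}.
\end{proof}

\begin{example}
Every model of $\sigma=\forall u\,\neg E(u,u)$ is clique-finite.
So the reflexive completion of $\cc C_\sigma$ has a proper class of non-isomorphic objects.
By Proposition~\ref{prop:two}, three is the least bound on the hom-sets of a finite category which allows even one infinite reflexive presheaf.
\end{example}

Recall that a set of natural numbers is $\Pi^1_2$ if it is defined by a formula $\forall X\,\exists Y\,\chi$, where $X,Y$ range over sets of natural numbers and $\chi$ is arithmetical.
Completeness refers to computable many-one reductions.

\begin{theorem}\label{thm:dichotomy}
Consider the following problem: given a finite refinement system $\rs$ with at most $k$ derivations per judgment, and a type $B$, is every dual pair over $B$ representable?
\begin{enumerate}
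\item For $k\le2$, the problem is decidable.
\item For $k\ge3$, or with no bound, it is $\Pi^1_2$-complete. This remains true for systems of the form $!_{\cc C}:\cc C\to1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:two}.

For the upper bound in (2), note that representable pairs are finite.
By Corollary~\ref{cor:countable}, all dual pairs are representable if and only if all countable ones are.
A countable pair can be coded by a set of natural numbers.
The property then reads: for every such code, either the pair is representable, or it is not separated, or there is a natural transformation (on one side or the other) which comes from no element.
This is $\Pi^1_2$.

For hardness, let $H\subseteq\mathbb N$ be $\Pi^1_2$.
We use Kleene's normal form \cite[Chapter 16]{rogers}.
It provides trees $T(e,A)$ of finite sequences of natural numbers, defined by an arithmetical formula in $e\in\mathbb N$ and $A\subseteq\mathbb N$, such that $e\notin H$ if and only if some $T(e,A)$ has no infinite branch.

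Add to the language of arithmetic a unary predicate $A$ and a binary predicate $E$.
Let $\tau_e$ be the conjunction of the finitely many axioms for the nonnegative part of a discretely ordered commutative ring, and of the statement that $E(a,b)$ holds exactly when one of the following does:
\begin{itemize}
\item $a=2i$ and $b=2j$, where $i$ and $j$ both lie in the interval $[n^2,n^2+n]$ for some $n$;
\item $a=2i+1$ and $b=2j+1$, where $i$ and $j$ code comparable (possibly equal) nodes of $T(e,A)$.
\end{itemize}
A model of the arithmetic axioms is either isomorphic to $\mathbb N$, or has an element $n$ above all the numerals \cite[Chapter 2]{kaye}.
In the second case, the elements $2(n^2+i)$ for $i\in\mathbb N$ form an infinite clique.
In $\mathbb N$, the intervals $[n^2,n^2+n]$ are finite and disjoint, so there is an infinite clique just when $T(e,A)$ has an infinite branch.
Thus $\tau_e$ has a clique-finite model if and only if $e\notin H$.

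Skolemization turns $\tau_e$ into a universal sentence $\sigma_e$, the reducts of whose models are exactly the models of $\tau_e$.
By Theorem~\ref{thm:models}, $e\in H$ if and only if every dual pair over $\cc C_{\sigma_e}$ is representable.
\end{proof}
\noindent
In the terminology of \cite{avery-leinster}, part (2) says that \emph{reflexive completeness} of finite categories is $\Pi^1_2$-complete.
Restricting attention to finite presheaves does not restore decidability.

\begin{corollary}
It is undecidable whether a finite category with at most three morphisms in each hom-set has a finite non-representable dual pair.
Hence the size of the smallest such pair, when there is one, has no computable bound in terms of the size of the category.
\end{corollary}
\begin{proof}
It is undecidable whether a first-order sentence has a nonempty finite model \cite{trakhtenbrot}.
Skolemize the sentence, add a constant and the symbol $E$ to its signature, and apply Theorem~\ref{thm:models}, noting that finite models are clique-finite.
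A computable bound would allow an exhaustive search.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:three}}
\label{appendix}

We will replace each entry by its quotients with at most three elements.
These suffice to reconstruct it, by the finite case of a characterization of ultrafilters due to \cite{galvin-horn} (see also \cite{leinster}).
The difficulty is to do this for rows and columns at once, since taking one quotient for each would give nine elements.
We keep the two reconstructions apart by placing them on opposite sides of a sphere.

\begin{lemma}\label{lem:blocks}
Let $N$ be a finite set.
Suppose that a block is chosen from every partition of $N$ into at most three blocks, compatibly with coarsening.
Then exactly one point lies in all the chosen blocks.
\end{lemma}
\begin{proof}
We discard empty blocks when writing partitions.
Call $U$ \emph{large} if it is chosen from $\{U,N\setminus U\}$.
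By compatibility, every chosen block is large.
Let $U$ be a minimal large set.
If $U$ split into nonempty parts $U_1$ and $U_2$, the block chosen from $\{U_1,U_2,N\setminus U\}$ would be a smaller large set.
So $U=\{m\}$.
If a large set $V$ omitted $m$, the block chosen from $\{U,V,N\setminus(U\cup V)\}$ would lie in both $U$ and $V$, which is impossible.
\end{proof}

\subsection{The new matrix}

We first reduce to posets.
Given $\X$, form a poset with elements $x^0,x^1$ for each object $x$ and $[f]$ for each morphism $f:x\to x'$, whose only strict relations are $[f]<x^0$ and $[f]<(x')^1$.
It maps to $\X$ by sending these two relations to $\id_x$ and $f$.
Precomposition with this map preserves limits.
It is also fully faithful.
Indeed, for a transformation between precomposed functors, the relations above $[\id_x]$ equate the components at $x^0$ and $x^1$, and those above $[f]$ then determine the component at $[f]$ and express naturality in $f$.
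Applying Lemma~\ref{lem:reindex} on both sides, we may assume that $\X$ and $\Y$ are finite posets.

A \definand{view} at a column sort $y$ is a family $\beta$ of partitions $\beta_x$ of the sets $M(x,y)$, each with at most three blocks, such that the maps $M(x,y)\to M(x',y)$ send blocks into blocks.
We write $\top$ for the coarsest view.
Any partition $\rho$ of $M(x,y)$ into at most three blocks extends to a view $\hat\rho$: pull $\rho$ back to $M(x',y)$ for $x'\le x$, and take the coarsest partition elsewhere.
This operation preserves coarsening, and every view $\beta$ refines $\widehat{\beta_x}$.
Views $\alpha=(\alpha_y)_y$ at a row sort are defined symmetrically.

By a \emph{face} we mean a vertex, edge or triangle of the icosahedron, regarded as a nonempty set of vertices.
Write $-b$ for the face antipodal to $b$.
Antipodal vertices are three edges apart, so no face meets both $b$ and $-b$.

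Let $\Y'$ be the poset of triples $(b,y,\beta)$ consisting of a face, a column sort and a view at that sort.
We put $(b,y,\beta)\le(b',y',\beta')$ when $b\supseteq b'$, $y\le y'$, and each map $M(x,y)\to M(x,y')$ sends blocks of $\beta_x$ into blocks of $\beta'_x$.
Define $\X'$ symmetrically, and put
\[
M'((a,x,\alpha),(b,y,\beta))=
\begin{cases}
M(x,y)/\beta_x&\text{if $a$ meets $b$,}\\
M(x,y)/\alpha_y&\text{if $a$ meets $-b$,}\\
M(x,y)/(\alpha_y\vee\beta_x)&\text{otherwise,}
\end{cases}
\]
where $\vee$ denotes the finest common coarsening.
Shrinking the faces either preserves the clause or leads to the third one.
Hence the maps of $M$ descend to these quotients, and $M'$ is a matrix.
Its entries have at most three elements.
The construction is symmetric under exchanging rows and columns and replacing $b$ by $-b$.

Write $\pi$ for both projections $\X'\to\X$ and $\Y'\to\Y$, and $\pi^*$ for precomposition with them.
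Call a morphism \emph{vertical} if $\pi$ sends it to an identity.
Call a set-valued functor on $\X'$ or $\Y'$ \definand{ample} if it sends vertical morphisms to surjections.

\subsection{Its dual pairs}

\begin{lemma}\label{lem:propagate}
Let $\psi':\Y'\to\Set$ be ample and let $r=(a,x,\alpha)$.
A natural transformation $\psi'\to M'(r,-)$ is determined by its components over any one face which meets $a$.
\end{lemma}
\begin{proof}
Take two such transformations, and say that they \emph{agree on $b$} if they agree at every $(b,y,\beta)$.
Let $b\supseteq b'$.
By ampleness, agreement on $b$ implies agreement on $b'$.
We claim that the converse also holds, unless $a$ meets $b$ but not $b'$.

If the same clause in the definition of $M'$ applies to $b$ and $b'$, then the maps
\[
M'(r,(b,y,\beta))\to M'(r,(b',y,\beta))
\]
are identities, and the claim is clear.
The remaining case has the second clause for $b$ and the third for $b'$.
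For each $y$, choose $\beta$ with $\beta_x=\alpha_y$.
The displayed map is again an identity, so the transformations agree at $(b,y,\beta)$.
By ampleness they agree at $(b,y,\top)$.
They then agree at every $(b,y,\beta')$, since under the second clause $M'(r,(b,y,\beta'))\to M'(r,(b,y,\top))$ is an identity.
This proves the claim.

The faces meeting $a$ are connected by inclusions among themselves, since each is linked to $a$ through a common vertex.
So agreement spreads from one of them to all of them.
Agreement also passes from any face to any comparable face which does not meet $a$.
As the poset of faces is connected, it spreads everywhere.
\end{proof}

\begin{lemma}\label{lem:constant}
For any $\psi:\Y\to\Set$ and $r=(a,x,\alpha)$, composition with the quotient maps is a bijection
\[
\Nat(\psi,M(x,-))\longrightarrow\Nat(\pi^*\psi,M'(r,-)).
\]
\end{lemma}
\begin{proof}
Restriction to the face $a$ is injective by Lemma~\ref{lem:propagate}.
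So it suffices to show that each natural transformation defined over that face comes from a unique $\theta:\psi\to M(x,-)$.

Such a transformation assigns to each $v\in\psi(y)$, and each view $\beta$ at $y$, a block of $\beta_x$.
Since $\beta$ refines $\widehat{\beta_x}$, the block depends only on $\beta_x$.
Since $\rho\mapsto\hat\rho$ preserves coarsening, these choices satisfy the hypothesis of Lemma~\ref{lem:blocks}.
They are therefore the blocks containing a unique point $\theta(v)\in M(x,y)$.

For naturality, let $y\le y'$ and let $v'\in\psi(y')$ be the image of $v$.
Any view $\beta'$ at $y'$ pulls back to a view $\beta$ at $y$ with $(a,y,\beta)\le(a,y',\beta')$.
Hence the image of $\theta(v)$ in $M(x,y')$ lies in the same block of $\beta'_x$ as $\theta(v')$.
Views separate points, so the two are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Lemma~\ref{lem:constant} and its symmetric version give natural isomorphisms
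\[
\negR{(\pi^*\psi)}\cong\pi^*(\negR\psi),\qquad\negL{(\pi^*\phi)}\cong\pi^*(\negL\phi),
\]
induced by the quotient maps.
Also $\pi^*$ is fully faithful, because the fibres of $\pi$ are connected and $y\mapsto(b,y,\top)$ is a section.
So every pairing of $\pi^*\phi$ with $\pi^*\psi$ comes from a unique pairing of $\phi$ with $\psi$, and one pair is dual if and only if the other is.

Now let $(\phi',\psi')$ be any dual pair over $M'$ with both sides ample.
Consider a vertical morphism from $r=(a,x,\alpha)$ to $r'=(a',x,\alpha')$.
Under the identification of $\phi'$ with $\negR{\psi'}$, the map $\phi'(r)\to\phi'(r')$ does not change the components of a transformation over the face $a'$, where the first clause applies to both $r$ and $r'$.
By Lemma~\ref{lem:propagate} this map is injective, and hence bijective.
Symmetrically, $\psi'$ inverts vertical morphisms.

Using the morphisms $(b,y,\beta)\le(b,y,\top)$, we may therefore regard $\psi'$ as a functor from the poset of faces to $[\Y,\Set]$ which inverts all morphisms.
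It factors through the fundamental groupoid of the nerve of that poset.
The nerve is a triangulated $2$-sphere, which is simply connected, so the functor is isomorphic to a constant one.
Thus $\psi'\cong\pi^*\psi$ for some $\psi$, and likewise $\phi'\cong\pi^*\phi$.

We have shown that the dual pairs over $M$ correspond to the dual pairs over $M'$ with both sides ample.
To finish, impose ampleness by applying Lemma~\ref{lem:cover} to each vertical morphism of $\X'$ and $\Y'$ in turn.
The resulting matrix is still indexed by posets, and its entries still have at most three elements.
\end{proof}

\end{document}
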